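\documentclass[a4paper,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\afar}{a^{\rm far}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

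\title{Spatial populations with three types:\\ breakdown of the finite-systems scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stepping-stone model on $\Z^d$, with or without a seed-bank, in which individuals carry one of three neutral types and resample at a rate that depends on the type frequencies in their colony.

When there are two types, the equilibrium of such a population is determined by its density. On a large torus the density then moves as a diffusion whose coefficient is read off from this equilibrium. The latter statement is the \emph{finite-systems scheme}. Both statements are also known for any number of types when the resampling rate is constant.

We prove that both are \emph{false for three types}. In every sufficiently high dimension we give a finite-range migration kernel and a smooth, strictly positive resampling rate, constant outside an arbitrarily small disc of frequencies, for which each density in an open set carries \emph{uncountably many} extremal translation-invariant equilibria. On the torus, two product initial laws with the same density have \emph{different macroscopic limits}, so that no renormalised diffusion function exists. The phase transition is produced by the noise alone: the drift is linear, and there is neither selection nor mutation.
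\end{abstract}

\tableofcontents

\section{Introduction}

Section~\ref{ss.goal} poses the question and summarises the answer. Section~\ref{ss.model} defines the model. Section~\ref{ss.core} reviews earlier work and gives an outline.

\subsection{Goal}
\label{ss.goal}

The theory of linearly interacting diffusions rests on one principle: a neutral spatial population remembers nothing of its initial state except its density $\theta$. In the coexistence regime it relaxes to an equilibrium $\nu_\theta$. A large finite population drifts slowly through the family $(\nu_\theta)$, at a speed given by the average of the diffusion function under $\nu_\theta$. Greven and den Hollander \cite{GH22} showed that this picture survives the introduction of a seed-bank of finite size, and that it can change when the seed-bank is infinite, because deep seed-banks then store information about the past.

These results allow the resampling rate to depend on the state, but they concern two types. Whether the principle extends to higher-dimensional state spaces is a long-standing question in the renormalisation programme for interacting diffusions. The coupling behind the two-type proofs uses the order of $[0,1]$, and state-dependent rates destroy duality. We show that the difficulty is not a technical one:
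\begin{itemize}
\item With three types the density \emph{does not determine the equilibrium}. There is a cold phase, in which resampling has almost stopped, and a hot phase, in which it goes on. The two can be interleaved in uncountably many ways.
\item The \emph{finite-systems scheme fails}. The phase is remembered on the macroscopic time scale, and it sets the speed of genetic drift in the population as a whole.
\end{itemize}
No seed-bank is needed for this, and the presence of one does not prevent it.

\subsection{Migration, resampling and seed-bank}
\label{ss.model}

Let $\Delta \subset \mathbb{R}^3$ be the simplex spanned by the unit vectors $v_1,v_2,v_3$. Let $o=(\frac13,\frac13,\frac13)$ be its centre and $V$ its tangent plane, with the Euclidean norm. The geographic space $\G$ is $\Z^d$ or the torus $\G_L=(\Z/L\Z)^d$. Colony $i \in \G$ has type frequencies $x_i\in\Delta$ among its active individuals and $y_{i,m}\in\Delta$ among its dormant individuals of colour $m\in\N_0$. The three-type version of Model~2 in \cite{GH22} is
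\begin{align}
\d x_i &= \sum_{j} a(i,j)\,[x_j-x_i]\,\d t+\sum_m K_me_m\,[y_{i,m}-x_i]\,\d t+\d N_i, \label{sde1}\\
\d y_{i,m} &= e_m\,[x_i-y_{i,m}]\,\d t, \label{sde2}\\
\d N_i &= \sum_{1\le k<l\le 3}\sqrt{r(x_i)\,x_i^kx_i^l}\;(v_k-v_l)\,\d W_i^{kl}, \qquad N_i(0)=0. \label{sde3}
\end{align}
Here $a$ is a translation-invariant migration kernel (periodised on the torus), the $W_i^{kl}$ are independent Brownian motions, and the continuous function $r\colon\Delta\to[0,\infty)$ is the \emph{resampling rate}, common to all types. The martingales $N_i$ are orthogonal, and $N_i$ has diffusion matrix $g(x_i)$, where
\begin{equation}
g(x)=r(x)\,w(x), \qquad w(x)=\operatorname{diag}(x)-x\otimes x .
\end{equation}
The seed-bank has sizes $K_m\ge0$ and bounded exchange rates $e_m>0$. We put $\chi=\sum_m K_me_m<\infty$ and $\rho=\sum_m K_m\le\infty$. The choice $K_m\equiv0$ is the model without seed-bank.

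\paragraph{Solutions and equilibria.}
By a solution we mean a weak solution. One exists for every initial law \cite[Theorem~4.5.4]{EK86}, and our results hold for all of them. An \emph{equilibrium} is a law $\nu$ under which the generator of \eqref{sde1}--\eqref{sde3}, applied to any smooth function of finitely many coordinates, has mean zero. These laws are the one-time marginals of stationary solutions \cite[Theorem~4.9.17]{EK86}. When the system is well posed, they are its invariant measures.

Let $\CI$ be the compact convex set of translation-invariant equilibria on $\Z^d$. Let $\CI_\theta$ consist of those under which the averages of $x_i$, and of each $y_{i,m}$, over $i\in[0,L)^d$ converge a.s.\ to $\theta$ as $L\to\infty$.

\subsection{Core results known so far}
\label{ss.core}

\paragraph{Two types.}
Let the symmetrised migration be transient, and let $g$ be any Lipschitz function on $[0,1]$ that is positive inside and zero at the ends. Then the following hold.
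\begin{itemize}
\item[(E)] Every translation-invariant ergodic initial law with density $\theta$ converges to the same equilibrium $\nu_\theta$, which is mixing.
\item[(F)] On the torus, after time is speeded up in proportion to the volume, the density converges to the diffusion with diffusion function $(\CF g)(\theta)=\E_{\nu_\theta}[g(x_0)]$.
\end{itemize}
Without seed-bank, (E) is due to Shiga \cite{S80} for constant rates and to Cox and Greven \cite{CG94} in general, and (F) is due to Cox, Greven and Shiga \cite{CGS95}. For seed-banks with $\rho<\infty$ they are proved in \cite{GHO22} and \cite{GH22}, which also treat $\rho=\infty$ under further assumptions.

\paragraph{More types.}
The scheme has been established for interacting Fleming--Viot processes \cite{DGV95} and for mutually catalytic branching \cite{CDG04}, both of which have a duality. In \cite[Section~1.3]{DGHSS08} these are listed as the only higher-dimensional models for which the stochastic part of the renormalisation programme had been completed; see also \cite{H06}. Swart \cite{Sw00} studies general compact convex state spaces under recurrent migration.

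Recent work on invariant measures of nonlinear stochastic heat equations \cite{C26,JKKM26} assumes that the noise is weak. The phase transitions in \cite{GH07} concern the existence and the moments of the equilibrium, not its uniqueness. The noise-induced transitions of the physics literature \cite{VPT94} involve a nonlinear drift. We know of no earlier example of a system of the form \eqref{sde1}--\eqref{sde3} with two translation-invariant equilibria of the same density.

\paragraph{Outline.}
Section~\ref{s.results} states the theorems. Section~\ref{s.prep} controls the long-range part of the migration and constructs two Lyapunov functions, which form the heart of the paper. Section~\ref{s.stab} proves that both phases are stable, and Section~\ref{s.proofs} deduces the theorems.

Three tools are borrowed. The use of correctors is the perturbed test function method \cite{PSV77}. The Gaussian linearisation in Lemma~\ref{l.far} is that of \cite{HKZ12}. The idea of stabilising two phases by an asymmetric neighbourhood is Toom's \cite{T80}. Appendix~\ref{app} gives the form of his contour argument that we need, following \cite{BS88,G21}.

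\section{Results: Equilibria and finite systems}
\label{s.results}

Section~\ref{ss.setting} specifies the parameters. Section~\ref{ss.inf} treats the infinite system and Section~\ref{ss.fin} the finite systems. Section~\ref{ss.open} lists open problems.

\subsection{General setting}
\label{ss.setting}

\paragraph{Resampling.}
Fix $r_0=10^{-3}$. For small $\eps>0$, let $\CR_\eps$ be the class of continuous $r\colon\Delta\to[0,r_0]$ such that
\begin{equation}
\label{class}
r(x)\le\eps^3 \ \text{ if } |x-o|\le\eps, \qquad r(x)\ge \tfrac12 r_0 \ \text{ if } 2\eps\le|x-o|\le\tfrac13 .
\end{equation}

\begin{remark}{\bf [Two examples]}
\label{r.ex}
\rm (1) The class contains smooth, strictly positive functions that equal $r_0$ when $|x-o|\ge2\eps$. The model is then the classical stepping-stone model, except that resampling is slower in a tiny disc.

(2) The disc $|x-o|\le\frac13$ lies in the interior of $\Delta$. So the class also contains functions $r=\varsigma^2$, with $\varsigma$ smooth, positive in the interior, and proportional to $x^1x^2x^3$ near the boundary. For these the coefficients in \eqref{sde3} are Lipschitz, and there is a unique strong solution, which is a Feller process (cf.\ \cite{SS80}). Our results are therefore not caused by ill-posedness. \hfill$\Box$
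\end{remark}

\paragraph{Migration.}
Put $D=d-6$, and write sites as $i=(i_0,i_1,\dots,i_D,i_\perp)$, where $i_\perp$ has five coordinates. Let $\uu_0,\dots,\uu_D$ be the first $D+1$ unit vectors. Given $n,\Lambda\in\N$ and $\eta\in(0,\frac12)$, let
\begin{equation}
\label{kernel}
a(i,j)=(1-\eta)\,\afar(i,j)+\frac{\eta}{nD}\,1_{\{j\in\CN_i\}},\qquad
\CN_i=\{i+l\uu_0+\uu_k\colon 0\le l<n,\ 1\le k\le D\},
\end{equation}
where $\afar(i,\cdot)$ is uniform on $i+\{-\Lambda,\dots,\Lambda\}^d$. This kernel is irreducible and has finite range, and its symmetrisation is transient.

\paragraph{Initial laws.}
For $\theta\in\Delta$ we compare two product laws with density $\theta$. Under both, $y_{i,m}=\theta$ for all $i,m$. Under $\mu^0_\theta$, also $x_i=\theta$ for all $i$. Under $\mu^1_\theta$, the $x_i$ are i.i.d.\ and equal $v_k$ with probability $\theta^k$.

\subsection{The infinite system}
\label{ss.inf}

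\paragraph{Results.}
For a solution on $\Z^d$, let $\bar\mu_L$ be the average of its laws over the times in $[0,L]$ and the translations in $[0,L)^d$.

\begin{theorem}{\bf [Non-uniqueness of equilibria]}
\label{T1}
There is a $d_0>400/r_0$ with the following property. For every $d\ge d_0$ and every sufficiently small $\eps>0$ there are a kernel of the form \eqref{kernel} and a $\delta_0>0$ such that, for all $r\in\CR_\eps$, all seed-banks with $\chi\le\delta_0$, and all $\theta$ with $|\theta-o|\le\delta_0$:
\begin{itemize}
\item[{\rm (a)}] (Two phases) For any solution starting from $\mu^0_\theta$ or $\mu^1_\theta$, every limit point $\nu$ of $\bar\mu_L$ as $L\to\infty$ lies in $\CI_\theta$, and
\begin{equation}
\label{vol}
\E_\nu[\tr g(x_0)]\le \frac{20}{d}\ \text{ for }\mu^0_\theta, \qquad
\E_\nu[\tr g(x_0)]\ge \frac{r_0}{20}\ \text{ for }\mu^1_\theta .
\end{equation}
\item[{\rm (b)}] (Uncountably many equilibria) $\CI_\theta$ contains uncountably many extreme points of $\CI$.
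\end{itemize}
\end{theorem}

\paragraph{Comments.}
Since $20/d<r_0/20$, statement (E) fails, and the formula for $\CF g$ has no meaning. The equilibria found in the proof of (b) have atoms in their spatial spectrum, so they are not mixing either.

The bound on $\chi$ only fixes the unit of time. Any given seed-bank, with $\rho$ finite or infinite, is covered after $a$ and $r$ are multiplied by a large constant. The two phases also occur for any larger number of types: let $r$ depend on $x^1$ and $x^2$ only, and merge the remaining types. By (E), three is thus the smallest number of types for which the phenomenon occurs.

\paragraph{Explanation.}
The following heuristics is not used in the proofs. Call the disc $|x-o|\le\eps$ the well, and put $\ell=\log(1/\eps)$. Outside the well a colony moves like a planar diffusion. Because $\log|x-o|$ is nearly harmonic, it needs a time of order $\ell$ to find the well. A colony in the well leaves when immigrants push it over the rim, and it then reaches a distance of order $1$ with a probability of order $1/\ell$.

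The two logarithms cancel. Pushes of size $\eps$ therefore keep a positive fraction of the colonies far from $o$, and those colonies supply the pushes for others. Without pushes, everything stays in the well. With two types the harmonic function is $|x-o|$, the escape probability is of order $\eps$, the return time is of order $1$, and nothing is amplified.

The kernel \eqref{kernel} turns this feedback into a rule of Toom's kind: a group of colonies adopts a phase when its neighbours in all but one of the $D$ directions are in that phase.

\subsection{The finite systems}
\label{ss.fin}

\paragraph{Results.}
Let $\rho<\infty$. As in \cite{GH22}, the macroscopic time scale and the macroscopic variable on $\G_L$ are
\begin{equation}
\beta_L=(1+\rho)^2L^d,\qquad
\Theta_L(s)=\frac1{L^d}\sum_{i\in\G_L}\frac{x_i(s\beta_L)+\sum_mK_m\,y_{i,m}(s\beta_L)}{1+\rho}.
\end{equation}

\begin{theorem}{\bf [Breakdown of the finite-systems scheme]}
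\label{T2}
Take the parameters as in Theorem~\ref{T1}, with $\rho<\infty$. There is an $s_0>0$ such that the following holds. For solutions on $\G_L$ starting from $\mu^0_\theta$ or $\mu^1_\theta$, the laws of $\Theta_L$ are tight in $C([0,\infty),\Delta)$, and every limit point $\Theta$ satisfies, for all $s\in[0,s_0]$,
\begin{equation}
\E|\Theta(s)-\theta|^2\le\frac{20}{d}\,s\ \text{ for }\mu^0_\theta,\qquad
\E|\Theta(s)-\theta|^2\ge\frac{r_0}{20}\,s\ \text{ for }\mu^1_\theta .
\end{equation}
In particular, the two initial laws have no macroscopic limit point in common.
\end{theorem}

\paragraph{Comments.}
Statement (F) thus fails for every candidate for $\CF g$. In biological terms, the effective population size is not a function of the model parameters and the current type frequencies. It also depends on the history of the population. There is no conflict with the hierarchical mean-field limit, in which a colony does not see the fluctuations of its neighbours.

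\subsection{Open problems}
\label{ss.open}

\begin{itemize}
\item[(A)] Our $d_0$ is very large, and the kernel is asymmetric by design. Do Theorems~\ref{T1}--\ref{T2} have analogues in $d=3$, or for symmetric migration?
\item[(B)] We do not identify the macroscopic limit. We expect it to show hysteresis: a cold population should turn hot when its density leaves the well, and stay hot when the density returns.
\item[(C)] For which rates $r$ do (E) and (F) hold with three types?
\end{itemize}

\section{Preparation: Long-range input and Lyapunov functions}
\label{s.prep}

Section~\ref{ss.not} fixes notation. Section~\ref{ss.far} shows that the input through $\afar$ is almost constant. Sections~\ref{ss.corr}--\ref{ss.lyap} deal with the input from $\CN_i$.

\subsection{Notation}
\label{ss.not}

We use one more parameter, a small absolute constant $\kappa>0$. The parameters are chosen in the order
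\[
\kappa,\qquad D,\qquad n,\qquad \eps,\qquad \delta_0 \text{ and } \Lambda,
\]
each as small or as large as needed in terms of the earlier ones. We set
\[
\sigma=(nD)^{-1/2},\qquad \eta=\eps/(\kappa\sigma),\qquad \ell=\log(1/\eps).
\]
The letters $c,C$ denote positive constants that do not depend on any of these parameters. A subscript marks the last parameter on which a constant may depend, as in $C_n$. The symbol $o(1)$ refers to $\eps\downarrow0$ with $\kappa,D,n$ fixed. It is uniform in the configuration and in $r\in\CR_\eps$. Tori are taken large in terms of all parameters.

Put $z_i=x_i-o$, so that $|z_i|<1$, and
\begin{equation}
Y_i=\ell^{-1}\log^+(|z_i|/\eps)\in[0,1],\qquad \bar Y_i=\sigma^2\sum_{j\in\CN_i}Y_j,\qquad S_i=\sigma\sum_{j\in\CN_i}z_j .
\end{equation}
Then \eqref{sde1} reads
\begin{equation}
\label{zeq}
\d z_i=\Big[\frac\eps\kappa S_i-z_i+p_i\Big]\d t+\d N_i,\qquad
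p_i=(1-\eta)\sum_j\afar(i,j)z_j+\sum_mK_me_m[y_{i,m}-x_i],
\end{equation}
and $|\eps S_i/\kappa|\le\eta$. The generator without the terms $p_i$ is $\CL=\sum_i\CL_i$, where
\begin{equation}
\CL_i=\Big[\frac\eps\kappa S_i-z_i\Big]\cdot\nabla_i+\tfrac12\,g(x_i):\nabla_i^2 .
\end{equation}
We also write $\Gamma_i(F)=\nabla_iF\cdot g(x_i)\nabla_iF$. Direct computation gives, for $z=x-o$ and unit vectors $v\in V$,
\begin{equation}
\label{iso}
\tr w(x)=\tfrac23-|z|^2,\qquad |v\cdot w(x)v-\tfrac13|\le2|z| .
\end{equation}
Moreover,
\begin{equation}
\label{elem}
|z_i|^2\le Y_i+\eps^2,\qquad \tfrac12\tr g(x_i)+|z_i|^2\ge\tfrac19r_0Y_i-o(1).
\end{equation}
The first bound follows from the convexity of $y\mapsto\eps^{2(1-y)}$. For the second, note that its left side is at least $r_0/9$ when $|z_i|\ge2\eps$, by \eqref{class} and \eqref{iso}, and that otherwise $Y_i=o(1)$.

A \emph{layer} is a set of sites with a common value of $i_\perp$. Give each layer a label $\omega\in\{0,1\}$, which stands for cold or hot. Throughout Sections~\ref{s.prep}--\ref{s.stab} we consider a solution whose initial law is the product law that agrees with $\mu^\omega_\theta$ on each layer with label $\omega$. We assume $|\theta-o|\le\delta_0$ and $\chi\le\delta_0$. All estimates are uniform in the labels.

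\subsection{The long-range input}
\label{ss.far}

Let $\bar x(t)=L^{-d}\sum_ix_i(t)$ on $\G_L$, and $\bar x(t)=\theta$ on $\Z^d$. Put $\xi_i=\sum_j\afar(i,j)(x_j-\bar x)$. Then
\begin{equation}
\label{pbound}
|p_i|\le|\xi_i|+|\bar x-\theta|+3\delta_0 .
\end{equation}

\begin{lemma}{\bf [Long-range input]}
\label{l.far}
{\rm (a)} $\E|\xi_i(t)|^2\le C_D\Lambda^{-5}$ for all $i,t$. If $O$ is a finite union of sets $\{i\}\times I$, with all $i$ in one layer and $I$ a bounded time interval, then
\[
\E\exp\Big(c_D\Lambda^5\int_O|\xi|^2\Big)\le\e^{|O|},
\]
where $\int_O$ and $|O|$ refer to counting measure times Lebesgue measure.\\
{\rm (b)} On $\Z^d$, the averages of $x_i(t)$ and of $y_{i,m}(t)$ over a box tend to $\theta$ in $L^2$ as the side of the box grows, uniformly in $t$ and in the position of the box.\\
{\rm (c)} On $\G_L$, $\E\sup_{t'\le t}|\bar x(t')-\theta|^2\le16(1+t)L^{-d}$.
\end{lemma}

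\begin{proof}
{\bf 1.} Consider a lineage that jumps according to $a$ while active, falls dormant with colour $m$ at rate $K_me_m$, and wakes up at rate $e_m$. Let $b_t(i,j)$ be the probability that it is active at $j$ at time $t$ when it starts active at $i$. The drift in \eqref{sde1}--\eqref{sde2} is the generator of this motion, and $y_{i,m}(0)=\theta$. Hence
\begin{equation}
\label{mild}
x_i(t)-\theta=\sum_jb_t(i,j)[x_j(0)-\theta]+\sum_j\int_0^tb_{t-s}(i,j)\,\d N_j(s).
\end{equation}
Write $q=(q_\parallel,q_\perp)\in[-\pi,\pi]^d$ for the Fourier variable and $\d q$ for the normalised Haar measure on the dual group. Put $\lambda(q)=\operatorname{Re}(1-\hat a(q))\le2$. If $A(t)$ is the time the lineage has spent active up to time $t$, then $\hat b_t(q)=\E[1_{\{\text{active at }t\}}\e^{-(1-\hat a(q))A(t)}]$. Therefore
\begin{equation}
\label{bhat}
|\hat b_t(q)|\le1,\qquad \int_0^\infty|\hat b_t(q)|\,\d t\le1/\lambda(q).
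\end{equation}

\step{2} We claim that
\begin{equation}
\label{J}
J=\sup_{q_\parallel}\int\d q_\perp\,1_{\{q\ne0\}}\frac{|\hat a^{\rm far}(q)|^2}{\lambda(q)^2}\le C_D\Lambda^{-5}.
\end{equation}
Since $\hat a^{\rm far}$ is a product of Dirichlet kernels, $\lambda(q)\ge\frac12(1-\hat a^{\rm far}(q))\ge c_D\min(1,\Lambda|q|)^2$. By Parseval's identity in $q_\perp$, the region $|q|>1/\Lambda$ contributes at most $C_D(2\Lambda+1)^{-5}$. The region $|q|\le1/\Lambda$, $q_\perp\neq0$ contributes at most
\[
C_D\int_{0<|q_\perp|\le1/\Lambda}(\Lambda|q_\perp|)^{-4}\,\d q_\perp\le C_D\Lambda^{-5},
\]
because $q_\perp$ has five coordinates. On the torus there remains the point $q_\perp=0$. There $|q|\ge2\pi/L$, and the contribution is at most $C_DL^{-5}(L/\Lambda)^4\le C_D\Lambda^{-5}$.

\step{3} By \eqref{mild}, $\xi_i(t)$ is given by the right side of \eqref{mild} with $b_t$ replaced by the kernel $k_t$ whose Fourier transform is $1_{\{q\ne0\}}\hat a^{\rm far}\hat b_t$. Define $H\colon\ell^2(\G)\oplus L^2(\G\times[0,\infty))\to L^2(O)$ by
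\[
(H\Phi)(i,t)=\sum_jk_t(i,j)\Phi_0(j)+\sum_j\int_0^tk_{t-s}(i,j)\Phi_1(j,s)\,\d s .
\]
By \eqref{bhat}, the squared norm of each row of $H$ is at most $\int\d q\,1_{\{q\neq0\}}|\hat a^{\rm far}|^2(1+\lambda^{-1})\le6J$. This gives $\E|\xi_i(t)|^2\le12J$ and $\|H\|_{\rm HS}^2\le6J|O|$.

If $\phi\in L^2(O)$, then $\phi$ lives on one layer, so $\|\hat\phi(q,\cdot)\|_{L^2(\d t)}$ depends on $q_\parallel$ only. The Cauchy--Schwarz and Young inequalities in the time variable, together with \eqref{bhat}, give
\[
\|H^*\phi\|^2\le\int\d q\,1_{\{q\ne0\}}|\hat a^{\rm far}|^2(\lambda^{-1}+\lambda^{-2})\,\|\hat\phi(q,\cdot)\|^2_{L^2(\d t)}\le3J\|\phi\|^2 .
\]
Fix a unit vector $v\in V$. Apply Hoeffding's lemma to the initial values, and the exponential supermartingale to the $N_j$, whose diffusion matrices are bounded by the identity. This yields $\E\exp\langle\phi,v\cdot\xi\rangle\le\exp(\frac12\|H^*\phi\|^2)$.

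Let $\Pi$ be an orthogonal projection of finite rank in $L^2(O)$, and let $t=1/(6J)$. Integrate the last inequality over a centred Gaussian $\phi$ with covariance $t\Pi$. Since $t\|H\|^2\le\frac12$,
\[
\E\exp\big(\tfrac t2\|\Pi(v\cdot\xi)\|^2\big)\le\det(1-t\,\Pi HH^*\Pi)^{-1/2}\le\exp(t\|H\|_{\rm HS}^2)\le\e^{|O|}.
\]
Let $\Pi$ increase to the identity, and combine two orthogonal choices of $v$ by the Cauchy--Schwarz inequality. With \eqref{J}, this proves (a).

\step{4} Let $\phi$ be the uniform distribution on a box. By \eqref{mild}--\eqref{bhat},
\[
\E\Big|\sum_i\phi_ix_i(t)-\theta\Big|^2\le2\int\d q\,|\hat\phi|^2(1+\lambda^{-1}).
\]
Since $1/\lambda$ is integrable, this tends to $0$ by dominated convergence. By \eqref{sde2}, $y_{i,m}(t)$ is an average of $\theta$ and of past values of $x_i$, with deterministic weights that do not depend on $i$. This proves (b).

For (c), put $\bar N(t)=L^{-d}\sum_j[x_j(0)-\theta+N_j(t)]$. Then
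\[
\bar x(t)-\theta=\hat b_t(0)\bar N(0)+\int_0^t\hat b_{t-s}(0)\,\d\bar N(s).
\]
Now $\hat b_t(0)$ is the return probability of a reversible chain, namely the one that records whether the lineage is active or has colour $m$. It is therefore non-increasing in $t$. Integration by parts gives $|\bar x(t)-\theta|\le2\sup_{s\le t}|\bar N(s)|$. Since $\E|\bar N(t)|^2\le(1+t)L^{-d}$, Doob's inequality proves (c).
\end{proof}

\subsection{Correctors}
\label{ss.corr}

In Sections~\ref{ss.corr}--\ref{ss.lyap} we fix $i$ and mostly drop it from the notation. Note that $i\notin\CN_i$. Put $\CL'=\sum_{j\in\CN_i}\CL_j$ and $Q=\sigma^2\sum_{j\in\CN_i}|z_j|^2$, and define
\[
\gamma=\frac{|S|^2}{1+|S|^2},\qquad f=\frac{S}{\sqrt{1+|S|^2}},\qquad P=|S|^4-6|S|^2Q+3Q^2,\qquad U=\gamma-\tfrac12Q .
\]
The next lemma says that, on average over time, $S$ is small when $\bar Y$ is small, and of order $1$ when $\bar Y$ is of order $1$.

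\begin{lemma}{\bf [Correctors]}
\label{l.corr}
\[
\CL'P\le-|S|^4+C(\bar Y^2+\sigma)+o(1),\qquad
\CL'U\ge\tfrac19r_0\bar Y-8\gamma-o(1),\qquad |\CL'f|\le C+o(1).
\]
\end{lemma}

\begin{proof}
The functions $P,U,f$ do not depend on $\eps$. Hence the drifts $\eps S_j/\kappa$, which are bounded by $\eta$, contribute $o(1)$, and we omit them. Put $\Sigma=\sigma^2\sum_{j\in\CN_i}g(x_j)$ and $A=\tr\Sigma\le1$. On functions of $S$, the operator $\CL'$ acts as $-S\cdot\nabla+\frac12\Sigma:\nabla^2$. This gives the third claim, as well as $\CL'|S|^2=A-2|S|^2$. Also $\CL'Q=A-2Q$.

The rates of quadratic variation of $|S|^2$ and $Q$ are at most $4A|S|^2$ and $4\sigma^2$. Their rate of covariation is at most $4\sigma|S|$ in absolute value. Therefore
\begin{align*}
\CL'|S|^4&\le6A|S|^2-4|S|^4,\\
\CL'(|S|^2Q)&\ge A|S|^2+AQ-4|S|^2Q-4\sigma|S|,\\
\CL'Q^2&\le2AQ-4Q^2+4\sigma^2 .
\end{align*}
The terms containing $A$ cancel in $\CL'P$, so that
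\[
\CL'P\le-4|S|^4+24|S|^2Q+24\sigma|S|+12\sigma^2\le-|S|^4+C(Q^2+\sigma).
\]
Since $Q\le\bar Y+\eps^2$ by \eqref{elem}, the first claim follows.

Finally, $S\cdot\nabla\gamma\le2\gamma$ and $\nabla^2\gamma\ge(2-12\gamma)I$. Hence $\CL'\gamma\ge A-8\gamma$ and $\CL'U\ge\frac12A+Q-8\gamma$. The second claim now follows from \eqref{elem}.
\end{proof}

\subsection{Two Lyapunov functions}
\label{ss.lyap}

We measure the distance of a colony from the cold phase and from the hot phase by $\varphi_0(Y)$ and $\varphi_1(Y)$, where, for $y\in[0,1]$,
\begin{equation}
\label{phi}
\varphi_0(y)=1-\e^{-y}\ge\tfrac12y,\qquad \varphi_1(y)=\e-\e^y\ge1-y .
\end{equation}
Put $c_0=10^{-5}$.

\begin{proposition}{\bf [Lyapunov functions]}
\label{p.lyap}
For small $\eps$ and $\omega\in\{0,1\}$ there is a smooth function $F_i^\omega$ of $z_i$ and $(z_j)_{j\in\CN_i}$ such that $F_i^\omega/\ell=\varphi_\omega(Y_i)+o(1)$, $|\nabla_iF_i^\omega|\le C_\eps$, $|\nabla_jF_i^\omega|\le C_n$ for $j\in\CN_i$, and
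\begin{align}
\CL F_i^0+\frac{c_0}\ell\,\Gamma_i(F_i^0)&\le-\tfrac1{11}\varphi_0(Y_i)+C\kappa^{-4}(\bar Y_i^2+\sigma)+o(1),\label{cold}\\
\CL F_i^1+\frac{c_0}\ell\,\Gamma_i(F_i^1)&\le C-c\kappa^{-1}\varphi_1(Y_i)\bar Y_i .\label{hot}
\end{align}
\end{proposition}

\begin{proof}
{\bf 1. Radial functions.} Write $R=|z|$. Let $w_\parallel$ and $w_\perp$ be the radial and the tangential diagonal entries of $w$ on $V$. By \eqref{iso}, $|w_\perp-w_\parallel|\le4R$, and $w_\parallel\ge0.3$ when $R\le\frac1{100}$. If $\psi$ is a function of $R$ with $R\psi'(R)=m(R)$, then
\begin{equation}
\label{radial}
\CL_i\psi=m\Big[\frac{\eps\,S\cdot z}{\kappa R^2}-1\Big]+\frac r{2R^2}\Big[w_\parallel Rm'+(w_\perp-w_\parallel)m\Big],\qquad
\Gamma_i(\psi)=\frac{rw_\parallel m^2}{R^2}.
\end{equation}

\step{2. The cold phase} Fix a smooth non-decreasing $\phi_0$ that equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. Let
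\[
m(R)=\phi_0(R/\eps)\,(R/\eps)^{-1/\ell}\,\frac{1+\e^{-100R}}2,\qquad \psi_0=\int_0^Rm(R')\frac{\d R'}{R'} .
\]
Then $\psi_0=\ell\varphi_0(Y)+O(1)$ and $\frac1{2\e}\varphi_0(Y)\le m\le2$. For $R\ge\eps$ we have $m\le1$ and
\[
\frac{Rm'}m=-\frac1\ell-\frac{100R}{1+\e^{100R}} .
\]
When $\eps\le R\le\frac1{100}$, the last fraction is at least $25R$, and it absorbs the term $(w_\perp-w_\parallel)m$ in \eqref{radial}. When $R\ge\frac1{100}$, that term contributes at most $2r_0m/R\le m/5$. So for $R\ge\eps$ the second summand of $\CL_i\psi_0$ is at most $m/5-\Gamma_i(\psi_0)/(2\ell)$. For $R\le\eps$ both this summand and $\Gamma_i(\psi_0)$ are $O(\eps)$, by \eqref{class}.

Since $m=0$ for $R\le\eps/2$, the first summand is at most
\[
m\,(2|S|/\kappa-1)\le m\,(1024\kappa^{-4}|S|^4-\tfrac34).
\]
Altogether,
\[
\CL_i\psi_0+\frac1{2\ell}\Gamma_i(\psi_0)\le-\tfrac12m+2048\kappa^{-4}|S|^4+o(1).
\]
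By Lemma~\ref{l.corr} and $4\e<11$, the function $F^0=\psi_0+2048\kappa^{-4}P$ has the required properties.

\step{3. The hot phase: radial part} Fix a smooth $\phi_1$ that equals $0$ on $[0,2]$ and $1$ on $[5,\infty)$, with $\phi_1'>0$ in between. Now let
\[
m(R)=\phi_1(R/\eps)\,(R/\eps)^{1/\ell}(1+100R)\le300,\qquad \psi_1=\int_R^1m(R')\frac{\d R'}{R'} .
\]
Then $\psi_1=\ell\varphi_1(Y)+O(1)$, and \eqref{radial} holds with $-m$ in place of $m$. We have
\[
Rm'\ge m\Big[\frac1\ell+\frac{100R}{1+100R}\Big]+c\,1_{\{3\eps\le R\le4\eps\}} .
\]
As in Step 2, the term $(w_\perp-w_\parallel)m$ is absorbed when $R\le\frac1{100}$, and its contribution is bounded otherwise. The first summand of $\CL_i\psi_1$ is at most $m+\eta m/R$. On $2\eps\le R\le\frac1{100}$ we have $rw_\parallel\ge c$, and so $\eta/R\le rw_\parallel/(8\ell R^2)$ there, because $\eta\ell=o(1)$. Hence
\[
\CL_i\psi_1\le C-\frac{3rw_\parallel m}{8\ell R^2}-c\eps^{-2}1_{\{3\eps\le R\le4\eps\}},\qquad \Gamma_i(\psi_1)\le\frac{300\,rw_\parallel m}{R^2}.
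\]
For $4\eps\le R\le1/\ell$ we have $rw_\parallel m/(\ell R^2)\ge c\ell$. Consequently, for every constant $\lambda\in[\frac12,2]$,
\begin{equation}
\label{hot1}
\CL_i(\lambda\psi_1)+\frac{2c_0}\ell\Gamma_i(\lambda\psi_1)\le C-c\eps^{-2}1_{\{3\eps\le R\le4\eps\}}-c\ell\,1_{\{4\eps<R\le1/\ell\}} .
\end{equation}

\step{4. The hot phase: leaving the well} Fix a smooth $\phi_2\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,3]$ and $0$ on $[4,\infty)$. For a constant $c_1\in(0,\frac12]$, let
\[
v=\phi_2(R/\eps)\,z/\eps,\qquad \Psi=-c_1f\cdot v-\ell^{-1}|v|^2 .
\]
For $R\le3\eps$ we have $v=z/\eps$. Using $f\cdot S\ge\gamma$ and $|S|\le1/\sigma$, we find there
\[
\CL_i\Psi\le-\frac{c_1\gamma}\kappa+3c_1+o(1)-\frac{\tr g}{\ell\eps^2},\qquad \Gamma_i(\Psi)\le\Big(c_1+\frac6\ell\Big)^2\frac{\tr g}{\eps^2}\le\frac{\tr g}{\eps^2}.
\]
For $3\eps\le R\le4\eps$ we have $|\CL_i\Psi|+\ell^{-1}\Gamma_i(\Psi)\le(Cc_1+o(1))\eps^{-2}$. For $R\ge4\eps$, $\Psi$ vanishes. Choose the absolute constant $c_1$ so small that $Cc_1$ is at most half the coefficient of $\eps^{-2}$ in \eqref{hot1}.

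Now define
\[
F^1=\lambda\psi_1+\Psi,\qquad \lambda=1-\frac{c_1U}{16\kappa\ell}=1+o(1).
\]
The asserted asymptotics and gradient bounds for $F^1$ are immediate. Note that $\lambda$ and $f$ do not depend on $z_i$, and that $\Gamma_i(F^1)\le2\Gamma_i(\lambda\psi_1)+2\Gamma_i(\Psi)$. Adding the bounds for $\Psi$ to \eqref{hot1}, we obtain, for small $\eps$,
\begin{equation}
\label{hot2}
\CL_iF^1+\frac{c_0}\ell\Gamma_i(F^1)\le C-\frac{c_1\gamma}\kappa\,1_{\{R\le1/\ell\}} .
\end{equation}
On the other hand, by Lemma~\ref{l.corr},
\[
\CL'F^1=-\frac{c_1\psi_1}{16\kappa\ell}\,\CL'U-c_1v\cdot\CL'f\le C-\frac{c_1r_0}{144\kappa}\varphi_1(Y)\bar Y+\frac{c_1\gamma}{2\kappa}\varphi_1(Y).
\]
We have $\varphi_1<2$, and $\varphi_1(Y)=o(1)$ when $R>1/\ell$. So the last term is cancelled by the last term of \eqref{hot2}, up to $o(1)$. Since $\CL F^1=\CL_iF^1+\CL'F^1$, this proves \eqref{hot}.
\end{proof}

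\section{Proofs: Stability of the two phases}
\label{s.stab}

In this section we prove the following proposition, on which both theorems rest.

\begin{proposition}{\bf [Each layer keeps its phase]}
\label{p.stab}
The parameters can be chosen, in the order given in Section~\ref{ss.not}, such that the following holds for some $s_1>0$. For every site $i$,
\[
\frac1n\sum_{l=0}^{n-1}\E[Y_{i+l\uu_0}(t)]\ \begin{cases}\le7/D&\text{if the layer of $i$ has label }0,\\ \ge3/4&\text{if the layer of $i$ has label }1.\end{cases}
\]
This holds for all $t\ge0$ on $\Z^d$, and for all $t\le s_1L^d$ on $\G_L$ when $L$ is large.
\end{proposition}

We fix a layer, write $\omega$ for its label, and put $F_i=F_i^\omega$. A solution on the torus is extended periodically to $\Z^d$. Let
\[
\tau=\inf\{t\ge0\colon|\bar x(t)-\theta|>\delta_0\},
\]
so that $\tau=\infty$ for the infinite system.

\subsection{Cells}

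For $\alpha\in\Z^{D+1}$, the \emph{cell} $\alpha$ consists of the $n$ sites of the layer with $n\alpha_0\le i_0<n(\alpha_0+1)$ and $i_k=\alpha_k$ for $1\le k\le D$. After a shift of the origin, the set of sites in Proposition~\ref{p.stab} is a cell. The \emph{inputs of $\alpha$ in direction $k$} are the cells $\alpha+\uu_k$ and $\alpha+\uu_k+\uu_0$. Let $\bar\alpha$ be the union of $\alpha$ and its $2D$ inputs. It contains $\CN_i$ for every $i\in\alpha$. Put
\begin{equation}
\label{B}
B_\alpha=\frac1{n\ell}\sum_{i\in\alpha}F_i=\frac1n\sum_{i\in\alpha}\varphi_\omega(Y_i)+o(1),\qquad
h=\begin{cases}1/D,&\omega=0,\\1/20,&\omega=1.\end{cases}
\end{equation}
For small $\eps$ and $\delta_0\le\eps$ we have $B_\alpha\le2$ always, and $B_\alpha(0)\le h$. Call $\alpha$ \emph{exposed} when, in at least two directions, it has an input $\alpha'$ with $B_{\alpha'}>2h$.

\begin{lemma}{\bf [Drift of a cell]}
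\label{l.cell}
Let $\kappa$ be small and $D$ large. There are $\mu,C_*>0$, depending only on $\kappa$ and $\omega$, such that, for $n\ge D^3$ and small $\eps$,
\[
\frac1n\sum_{i\in\alpha}\Big[\CL F_i+\frac{c_0}\ell\Gamma_i(F_i)\Big]\le-\mu B_\alpha+\tfrac12\mu h+C_*1_{\{\alpha\text{ exposed}\}} .
\]
\end{lemma}

\begin{proof}
Let $\omega=1$. If $\alpha$ is not exposed, then \eqref{phi} and \eqref{B} give $1-\bar Y_i\le1/D+4h+o(1)\le\frac12$ for $i\in\alpha$. Take $\mu=c/(2\kappa)$, with $c$ and $C$ as in \eqref{hot}, and fix $\kappa$ so small that $C+1\le\frac12\mu h$. The claim follows from \eqref{hot}, with $C_*=2\mu$.

Let $\omega=0$. If $\alpha$ is not exposed, then $\bar Y_i\le1/D+8h+o(1)=9/D+o(1)$ for $i\in\alpha$. Since $\sigma\le D^{-2}$, the positive terms in \eqref{cold} add up to at most $C\kappa^{-4}D^{-2}+o(1)$. With $\mu=\frac1{11}$ and $D$ large, this is less than $\frac14\mu h$. If $\alpha$ is exposed, then they add up to at most $C_*=C\kappa^{-4}$.
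\end{proof}

\subsection{Errors}

Let $M_i=\int\nabla_iF_i\cdot\d N_i$, so that $\d\langle M_i\rangle=\Gamma_i(F_i)\,\d t$. Define
\[
X^1_\alpha=\frac1{n\ell}\sum_{i\in\alpha}\Big[M_i-\frac{c_0}\ell\langle M_i\rangle\Big],\qquad
X^2_\alpha=\frac1{n\ell}\sum_{i\in\alpha}\sum_{j\in\CN_i}\int\nabla_jF_i\cdot\d N_j .
\]
By It\^o's formula, \eqref{zeq} and Lemma~\ref{l.cell},
\begin{equation}
\label{ito}
\d B_\alpha\le\frac1\ell\Big[-\mu\big(B_\alpha-\tfrac12h\big)+C_*1_{\{\alpha\text{ exposed}\}}\Big]\d t+\d X^1_\alpha+\d X^2_\alpha+C_\eps\sum_{j\in\bar\alpha}|p_j|\,\d t .
\end{equation}
Choose $\vartheta>0$, $\delta>0$ and $M\in\N$ such that
\begin{equation}
\label{consts}
C_*\vartheta\le\tfrac12h,\qquad \e^{\mu\vartheta}\le2,\qquad 6\delta=\tfrac14h(1-\e^{-\mu\vartheta}),\qquad 2\e^{-\mu\vartheta M}\le\tfrac14h .
\end{equation}
These three numbers do not depend on $n$ or $\eps$. Put $T=\vartheta\ell$ and $I_m=[mT,(m+1)T]$. For $t\in I_m$ let $\varpi_m(t)=\e^{-\mu((m+1)T-t)/\ell}\in[\frac12,1]$.

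A \emph{vertex} is a pair $(\alpha,m)\in\Z^{D+1}\times\N_0$. There are three kinds of \emph{error} at $(\alpha,m)$:
\[
\text{kinds $k=1,2$:}\quad\sup_{t\in I_m}\int_{mT}^t\varpi_m\,\d X^k_\alpha\ge\delta,\qquad\quad
\text{kind $3$:}\quad\int_{I_m}\sum_{j\in\bar\alpha}|\xi_j|^2\,\d t\ge\delta_1 .
\]
We take $\delta_0$ and $\delta_1$ so small, in terms of $\eps$, that in the absence of an error of kind $3$ the last term of \eqref{ito} integrates to at most $\delta$ over $I_m\cap[0,\tau)$. This is possible by \eqref{pbound} and the Cauchy--Schwarz inequality.

\begin{lemma}{\bf [Errors are rare]}
\label{l.err}
Let $\mathsf p>0$. If $n$ is large, $\eps$ is small and $\Lambda$ is large, in this order, then the following holds for each kind of error and each finite set $A$ of vertices. The probability of an error of that kind at every vertex of $A$ is at most $\mathsf p^{|A|}$. On $\G_L$ we require that the sites involved lie in a set of diameter less than $L$.
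\end{lemma}

\begin{proof}
For kinds $1$ and $2$, we stop the integral belonging to a vertex when it reaches $\delta$.

\emph{Kind 1.} Let $Z_{\alpha,m}=2c_0\ell^{-1}\sum_{i\in\alpha}\int1_{I_m}\varpi_m\,\d M_i$, stopped in this way. Since $\varpi_m^2\le\varpi_m$, an error implies that $Z_{\alpha,m}-\frac12\langle Z_{\alpha,m}\rangle$ ends at a value of at least $2c_0n\delta$. The martingales $Z_{\alpha,m}$ are orthogonal. So the product of their stochastic exponentials is a supermartingale, and the probability is at most $\exp(-2c_0n\delta|A|)$.

\emph{Kind 2.} Add up the stopped integrals over $A$. The integrands are bounded by $C_n/\ell$, and at each time a given $N_j$ enters at most $2D$ of the integrals. The sum therefore has quadratic variation at most $C_n|A|T/\ell^2\le C_n|A|/\ell$. If all errors occur, then the sum ends at $\delta|A|$. The probability of this is at most $\exp(-\delta^2\ell|A|/(2C_n))$.

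\emph{Kind 3.} Let $O=\bigcup_{(\alpha,m)\in A}\bar\alpha\times I_m$, so that $|O|\le C_\eps|A|$. Each site belongs to $2D+1$ of the sets $\bar\alpha$. If all errors occur, then $\int_O|\xi|^2\ge\delta_1|A|/(2D+1)$. Now apply Lemma~\ref{l.far}(a) and take $\Lambda$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{p.stab}}

{\bf 1. A Toom rule.} Suppose that there is no error at $(\alpha,m)$. Solving the linear inequality \eqref{ito}, we get, for $t\in I_m$ with $t\le\tau$,
\[
B_\alpha(t)-\tfrac12h\le\e^{-\mu(t-mT)/\ell}\big[B_\alpha(mT)-\tfrac12h\big]+C_*\vartheta\,1_{\{\alpha\text{ exposed at some time in }I_m\}}+6\delta .
\]
By \eqref{consts}, this has two consequences up to time $\tau$.
\begin{itemize}
\item[(i)] If $B_\alpha(mT)\le h$, then $B_\alpha\le2h$ throughout $I_m$.
\item[(ii)] If $\alpha$ is never exposed in $I_m$, then $B_\alpha((m+1)T)-\frac34h\le\e^{-\mu\vartheta}[B_\alpha(mT)-\frac34h]$.
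\end{itemize}
Call $(\alpha,m)$ \emph{bad} if $mT\le\tau$ and $B_\alpha(mT)>h$. Call it \emph{faulty} if there is an error at some vertex $(\alpha',m')$ with $\alpha'\subset\bar\alpha$ and $m-M\le m'<m$.

Let $(\alpha,m)$ be bad and not faulty. Then $\alpha$ is exposed at some time in an interval $I_{m'}$ with $m-M\le m'<m$. Otherwise iteration of (ii) would give $B_\alpha(mT)\le h$, where we use $B_\alpha\le2$ if $m\ge M$ and $B_\alpha(0)\le h$ if $m<M$. By (i), there are then two inputs $\alpha',\alpha''$ of $\alpha$, in different directions, such that $(\alpha',m')$ and $(\alpha'',m')$ are bad.

Call two vertices adjacent when their distance in the maximum norm is at most $M$. By Lemma~\ref{l.toom}, every bad vertex $(\alpha,m)$ lies in a finite connected set $\Gamma$ of vertices, with time coordinates at most $m$, of which at least $|\Gamma|/(2D+1)$ are faulty.

\step{2. Counting on $\Z^d$} Put $C'=3(2D+1)M$. If all vertices of a finite set $A$ are faulty, then choose for each of them an error that makes it so. There are at most $(C')^{|A|}$ ways to choose the kinds and the locations. At least $|A|/C'$ distinct errors of one kind are chosen. By Lemma~\ref{l.err}, all vertices of $A$ are therefore faulty with probability at most $\mathsf p_1^{|A|}$, where $\mathsf p_1=C'\mathsf p^{1/C'}$.

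A given vertex lies in at most $C_D^k$ connected sets of size $k$, and each of these has $2^k$ subsets. So a given vertex is bad with probability at most
\begin{equation}
\label{peierls}
\sum_{k\ge1}(2C_D)^k\,\mathsf p_1^{k/(2D+1)} .
\end{equation}
Neither $C'$ nor $C_D$ depends on $n$ or $\eps$. We can thus fix $\mathsf p$ so small that $3\mathsf p$ plus \eqref{peierls} is less than $1/(2D)$, and that $2C_D\mathsf p_1^{1/(6D+3)}\le\frac12$. Then we choose $n,\eps,\delta_0,\Lambda$ as in Lemma~\ref{l.err}, for both values of $\omega$. By (i), $\P(B_\alpha(t)>2h)\le1/D$ for all $t$.

\step{3. Counting on $\G_L$} Let $k_L=\lfloor\sqrt L\rfloor$. For large $L$, Lemma~\ref{l.err} applies to the errors associated with a connected set of at most $k_L$ vertices. So the sets with $|\Gamma|\le k_L$ are covered by \eqref{peierls}.

If $|\Gamma|>k_L$, then traverse $\Gamma$ by a walk that makes at most $2|\Gamma|$ visits. Cut the walk into at most $3|\Gamma|/k_L$ pieces of at most $k_L$ visits each. One piece contains at least $k_L/(6D+3)$ distinct faulty vertices. Up to periodicity, it has at most $L^{D+1}(m+1)$ possible starting vertices. The probability that such a piece exists is at most
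\[
L^{D+1}(m+1)\,k_L\,(2C_D)^{k_L}\,\mathsf p_1^{k_L/(6D+3)}\le L^{D+2}(m+1)\,2^{-k_L}.
\]
This tends to $0$ uniformly in $m\le L^{d+1}$. By Lemma~\ref{l.far}(c) we can choose $s_1\in(0,1)$ such that, for large $L$,
\begin{equation}
\label{zero}
\E\sup_{t\le s_1L^d}|\bar x(t)-\theta|^2\le\delta_0^2/D .
\end{equation}
Then $\P(\tau<s_1L^d)\le1/D$, and hence $\P(B_\alpha(t)>2h)\le2/D$ for $t\le s_1L^d$.

\step{4. Conclusion} On the event $B_\alpha(t)\le2h$, \eqref{phi} and \eqref{B} show that the average of $Y_i(t)$ over $\alpha$ is at most $4/D+o(1)$ if $\omega=0$, and at least $\frac9{10}-o(1)$ if $\omega=1$. This event has probability at least $1-2/D$, and $0\le Y_i\le1$. The proposition follows. \qed

\section{Proofs: Equilibria and finite systems}
\label{s.proofs}

Section~\ref{ss.vol} converts Proposition~\ref{p.stab} into bounds on the volatility. Sections~\ref{ss.pT1}--\ref{ss.pT2} prove the theorems.

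\subsection{Volatility}
\label{ss.vol}

By \eqref{zeq},
\[
\frac{\d}{\d t}\E|z_i|^2=\E[\tr g(x_i)]-2\E|z_i|^2+2\E\Big[z_i\cdot\Big(\frac\eps\kappa S_i+p_i\Big)\Big].
\]
Consider the times covered by Proposition~\ref{p.stab}. By \eqref{pbound}, Lemma~\ref{l.far}(a) and \eqref{zero}, the last term is at most $2(\eta+C_D\Lambda^{-5/2}+4\delta_0)$ in absolute value. We may assume that this is less than $1/(4D)$.

Write $[\,\cdot\,]_t$ for the expectation averaged over the times in $[0,t]$ and over $n$ consecutive sites in direction $\uu_0$. For $t\ge4D$ we obtain
\[
\big|[\tr g]_t-2[\,|z|^2]_t\big|\le\frac1{2D}.
\]
Combine this with \eqref{elem} and Proposition~\ref{p.stab}. In a cold layer,
\begin{equation}
\label{volcold}
[\tr g]_t\le\frac{14}D+2\eps^2+\frac1{2D}\le\frac{20}d .
\end{equation}
In a hot layer,
\begin{equation}
\label{volhot}
[\tr g]_t\ge\big[\tfrac12\tr g+|z|^2\big]_t-\frac1{4D}\ge\frac{r_0}{12}-o(1)-\frac1{4D}\ge\frac{r_0}{20}.
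\end{equation}
The last inequalities hold for large $D$ and small $\eps$.

\subsection{Proof of Theorem~\ref{T1}}
\label{ss.pT1}

{\bf 1.} Take any labelling of the layers and any limit point $\nu$ of $\bar\mu_L$. Clearly $\nu$ is translation invariant. The generator maps a smooth function of finitely many coordinates to a continuous function, whose mean under $\bar\mu_L$ is $O(1/L)$ by Dynkin's formula. Hence $\nu\in\CI$. The bounds in Lemma~\ref{l.far}(b) are uniform, so they pass to $\nu$. By the ergodic theorem, $\nu\in\CI_\theta$. For the two constant labellings, \eqref{volcold}--\eqref{volhot} give \eqref{vol}. This proves (a).

\step{2} Let $\uu$ be the unit vector of the first coordinate of $i_\perp$, and let $k$ denote that coordinate. Fix $\phi\in(0,\pi)$ with $\phi/\pi$ irrational. Give a layer the label $1$ when $\cos(\phi k)>0$, and the label $0$ otherwise. Let $\nu$ be a corresponding limit point, and put
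\[
\tilde Y_i=\frac1n\sum_{l=0}^{n-1}Y_{i+l\uu_0},\qquad Z_{l}(i)=\frac1{l}\sum_{l'=0}^{l-1}\e^{{\rm i}\phi l'}\,\tilde Y_{i+l'\uu}.
\]
We have $|Z_l(i)|\ge\operatorname{Re}(\e^{{\rm i}\phi k}Z_l(i))$. So Proposition~\ref{p.stab} gives, for all $i$ and at all times,
\[
\E|Z_l(i)|\ge\frac1l\sum_{l'=0}^{l-1}\Big[\tfrac34\cos^+(\phi(k+l'))-\tfrac7D\cos^-(\phi(k+l'))\Big].
\]
By equidistribution, the right side tends to $\frac1\pi(\frac34-\frac7D)>\frac15$ as $l\to\infty$, uniformly in $k$. Hence $\E_\nu|Z_l(0)|^2\ge\frac1{25}$ for all large $l$.

\step{3} For any translation-invariant law $\nu'$, the limit of $\E_{\nu'}|Z_l(0)|^2$ exists. It equals the mass at $\phi$ of the spectral measure of the stationary sequence $(\tilde Y_{l\uu})_{l\in\Z}$. By Choquet's theorem, $\nu$ is a mixture of extreme points of $\CI$. Almost all of them lie in $\CI_\theta$, because $\nu$ does. By Step 2 and dominated convergence, at least one extreme point in $\CI_\theta$ has a spectral atom at $\phi$.

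There are uncountably many choices of $\phi$, and each spectral measure has only countably many atoms. This proves (b). \qed

\subsection{Proof of Theorem~\ref{T2}}
\label{ss.pT2}

The drifts in \eqref{sde1}--\eqref{sde2} cancel in the macroscopic variable. With $\bar N$ as in the proof of Lemma~\ref{l.far}, we thus have $\Theta_L(s)=\theta+\bar N(s\beta_L)/(1+\rho)$. This is a continuous martingale whose quadratic variation grows at rate
\[
\frac1{L^d}\sum_{i\in\G_L}\tr g(x_i(s\beta_L))\le r_0 .
\]
Tightness follows. Moreover, for $s>0$,
\[
\E|\Theta_L(s)-\theta|^2=O(L^{-d})+s\cdot\frac1{s\beta_L}\int_0^{s\beta_L}\frac1{L^d}\sum_{i\in\G_L}\E[\tr g(x_i(t))]\,\d t .
\]
Put $s_0=s_1/(1+\rho)^2$. For $0<s\le s_0$ and large $L$, the bounds \eqref{volcold}--\eqref{volhot} apply with $t=s\beta_L$. Average them over all positions of the $n$ consecutive sites, and let $L\to\infty$. Since $\Theta_L$ is bounded, the resulting inequalities pass to every limit point. \qed

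\appendix

\section{Toom's contour lemma}
\label{app}

This appendix adapts the argument of \cite{T80,BS88,G21} to the rule found in Section~\ref{s.stab}. As before, vertices of $\Z^{D+1}\times\N_0$ are adjacent when their distance in the maximum norm is at most $M$.

\begin{lemma}{\bf [Contours]}
\label{l.toom}
Let $\CB$ and $\CE$ be sets of vertices. Suppose that every $(\alpha,m)\in\CB\setminus\CE$ has two \emph{parents} in $\CB$ of the form $(\alpha+\uu_k+l\uu_0,m')$, with $l\in\{0,1\}$ and $m-M\le m'<m$, and with two different directions $k\in\{1,\dots,D\}$. Then every $v\in\CB$ lies in a finite connected set $\Gamma$, consisting of $v$ and ancestors of $v$, such that $|\Gamma|\le(2D+1)|\Gamma\cap\CE|$.
\end{lemma}

\begin{proof}
{\bf 1.} Vertices in $\CE$ are given no parents. We only consider $v$ and its ancestors. There are finitely many, since $m$ decreases from child to parent. The \emph{level} of $(\alpha,m)$ is $\alpha_1+\dots+\alpha_D$, and it increases by $1$ from child to parent. Put
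\[
L_k(\alpha,m)=\alpha_1+\dots+\alpha_D-D\alpha_k,\qquad 1\le k\le D,
\]
so that $\sum_kL_k=0$. For each $k$, a vertex outside $\CE$ has a parent in a direction other than $k$. At that parent, $L_k$ is larger by $1$.

A \emph{fork} is the pair of parents of one vertex. The ends $u,u'$ of a fork are adjacent, and $\sum_k|L_k(u)-L_k(u')|=2D$.

\step{2} Two vertices of level $j$ belong to the same \emph{cluster} if they are joined by a chain of child--parent pairs that stays at levels $\ge j$. A vertex in $\CE$ is a cluster by itself. Distinct clusters of the same level have no common ancestors.

Let $K$ be a cluster of level $j$ that is not a vertex in $\CE$. Consider the clusters of level $j+1$ that contain parents of vertices of $K$, and link two of them when a fork joins them. The resulting graph is connected. Indeed, a chain between two vertices of $K$ splits into excursions above level $j$, and each excursion starts and ends in the same cluster of level $j+1$.

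\step{3} We prove the following claim by downward induction on the level. For every cluster $K$ and all $v_1,\dots,v_D\in K$, called \emph{poles}, there is a connected set $\Gamma$ that contains the poles, consists of vertices of $K$ and their ancestors, and satisfies
\begin{equation}
\label{ind}
|\Gamma|+\sum_kL_k(v_k)\le(2D+1)|\Gamma\cap\CE|-2D .
\end{equation}
Taking $K=\{v\}$ and all poles equal to $v$ then proves the lemma.

If $K$ is a vertex in $\CE$, then take $\Gamma=K$. Otherwise, let $u_k$ be a parent of $v_k$ with $L_k(u_k)=L_k(v_k)+1$. In the graph of Step 2, take a minimal tree that contains the clusters of $u_1,\dots,u_D$. Say that it has $t$ clusters, and choose one fork for each of its $t-1$ edges.

For a cluster $K'$ of the tree, define its $k$-th pole $v_k(K')$ as follows. It is $u_k$ if $u_k\in K'$. Otherwise it is the end in $K'$ of the first fork on the path from $K'$ to the cluster of $u_k$. For each $k$, every fork then supplies exactly one $k$-th pole. By Step 1, the total contribution of one fork to the sum of the values $L_k(v_k(K'))$ is at least $-2D$. Hence
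\begin{equation}
\label{span}
\sum_{K'}\sum_kL_k(v_k(K'))\ge\sum_kL_k(v_k)+D-2D(t-1).
\end{equation}

Let $\Gamma(K')$ be the sets given by the induction hypothesis, which are disjoint. Put $\Gamma=\{v_1,\dots,v_D\}\cup\bigcup_{K'}\Gamma(K')$. By the minimality of the tree, both ends of each fork are poles. So $\Gamma$ is connected. By \eqref{span} and the induction hypothesis,
\begin{align*}
|\Gamma|+\sum_kL_k(v_k)&\le\sum_{K'}\Big[|\Gamma(K')|+\sum_kL_k(v_k(K'))\Big]+2D(t-1)\\
&\le(2D+1)|\Gamma\cap\CE|-2Dt+2D(t-1),
\end{align*}
which is \eqref{ind}.
\end{proof}

\end{document}
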